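\documentclass[reqno]{amsart}
\usepackage{amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Lin}{Lin}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\vpi}{\bm\pi}
\newcommand{\va}{\mathbf a}
\newcommand{\vB}{\mathbf B}
\newcommand{\vc}{\mathbf c}
\newcommand{\vu}{\mathbf u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}

\title[Landau diamagnetism in the Vignale--Rasolt functional]{Landau diamagnetism in the Vignale--Rasolt functional and a gauge-invariant local density approximation}
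\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a weak magnetic field, the vorticity term of the local density approximation is much smaller than the errors in the known estimates for this approximation. We prove that the least kinetic energy at prescribed density and paramagnetic current density is given by the magnetic uniform gas, up to an arbitrarily small fraction of the vorticity term itself and up to gradient terms of second order. This yields the weak-field formula of Vignale and Rasolt, with Landau's coefficient, as soon as the cyclotron radius is small compared with the scale of the inhomogeneity. In the scaling of large atoms the formula also holds with the Coulomb interaction. We further obtain a gauge-invariant two-sided bound on the kinetic energy functional, which has the exact Thomas--Fermi constant and involves the current only through its vorticity.
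\end{abstract}

\maketitle

\section{Introduction}

Following Vignale and Rasolt \cite{VR}, we describe electrons in a magnetic field by their density $\rho$ and their paramagnetic current density $j$. The local density approximation (LDA) assigns to each point the energy of a uniform gas with the same density and the same vorticity $\nu=\rot(j/\rho)$. This gas was constructed in the thermodynamic limit by Csirik, Laestadius and Tellgren \cite{CLT}, who built on the nonmagnetic theory of Lewin, Lieb and Seiringer \cite{LLS}.

What separates this approximation from the ordinary LDA is a very small quantity. At Fermi momentum $k$, a weak vorticity raises the kinetic energy per volume by $k|\nu|^2/24\pi^2$. This is Landau's diamagnetism \cite{Landau}, and it is the starting point of the functional proposed in \cite{VR}. For a metal in a laboratory field, $|\nu|/k^2$ is of the order of $10^{-4}$, so the term is some $10^{-8}$ of the Thomas--Fermi energy or less. A justification of the magnetic LDA should therefore have an error which is small compared with this term, and not only with the total energy.

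The available bounds on the kinetic energy functional \cite{Nam,LLS,SS,CLT} lose a fraction $\eps$ of the Thomas--Fermi energy, in exchange for a gradient term that blows up as $\eps\to0$. Those which allow for a current \cite{TKH,CLT} also contain the symmetric derivative of the velocity, and \cite{CLT} asks for a gauge-invariant replacement. A recent preprint \cite{Torus} studies the gradient expansion for weakly modulated periodic densities, without current. Much more is known when the potentials are prescribed instead of the densities \cite{LSY,ES,Ivrii}. However, the second-order results of that theory require regular potentials, and they do not produce states with a given density and current.

We prove that the LDA for the kinetic energy captures the vorticity term with an arbitrarily small relative error (Theorem~\ref{thm:lda}), and we give a gauge-invariant bound of the kind asked for in \cite{CLT} (Theorem~\ref{thm:gauge}). The Coulomb interaction is included in the scaling of large atoms (Corollary~\ref{cor:atom}). We do not treat the vorticity dependence of the exchange-correlation energy at fixed density.

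\section{Setting}

\subsection{States and one-particle quantities}
We consider spinless fermions in $\RR^3$ with kinetic energy $p^2$, where $p=-i\nabla$. A \emph{density matrix} is an operator $0\le\gamma\le1$ on $L^2(\RR^3)$. Its density and paramagnetic current density are
$$
\rho_\gamma(x)=\gamma(x,x),\qquad j_\gamma(x)=\operatorname{Im}\nabla_x\gamma(x,y)|_{y=x}.
$$
By a \emph{pair} $(\rho,v)$ we mean a density $\rho\ge0$ with $\sqrt\rho\in H^1(\RR^3)$ and a velocity $v\in L^1_{\rm loc}(\RR^3)^3$ with $\int\rho|v|^2<\infty$. We always write
$$
j=\rho v,\qquad \nu=\rot v,\qquad k=(6\pi^2\rho)^{1/3}.
$$
The values of $v$ on $\{\rho=0\}$ may be chosen freely. The Thomas--Fermi energy density is $c_{\rm TF}\rho^{5/3}=\frac35\rho k^2$, and $\rho_*=1/6\pi^2$ is the density at which $k=1$.

\subsection{The current-density functionals}
The \emph{gauge-corrected kinetic energy functional} is
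$$
\boxed{\ol T(\rho,j)=\inf_{\substack{0\le\gamma\le1\\ \rho_\gamma=\rho,\ j_\gamma=j}}\Tr p^2\gamma-\int\frac{|j|^2}{\rho}=\inf_{\substack{0\le\gamma\le1\\ \rho_\gamma=\rho,\ j_\gamma=j}}\Tr(p-v)^2\gamma}
$$
It is unchanged by a gauge transformation $v\to v+\nabla g$. As in \cite{CLT}, let $\ol E(\rho,j)$ be the least kinetic plus Coulomb energy of a Fock space state with density $\rho$ and current $j$, minus the direct energy of $\rho$ and minus $\int|j|^2/\rho$. The Lieb--Oxford inequality \cite{LO} bounds the indirect Coulomb energy of any state from below by $-c_{\rm LO}\int\rho^{4/3}$. Every density matrix of finite trace belongs to a quasi-free state, whose indirect Coulomb energy is nonpositive \cite{BLS}. Hence
\begin{equation}\label{eq:ET}
\ol T(\rho,j)-c_{\rm LO}\int\rho^{4/3}\le\ol E(\rho,j)\le\ol T(\rho,j).
\end{equation}

\subsection{The free gas in a constant field}
The pressure and the energy per volume of the free gas in a field $B>0$ are
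$$
P_B(\mu)=\frac{B}{3\pi^2}\sum_{n\ge0}\big(\mu-(2n+1)B\big)_+^{3/2},\qquad
\tau(\rho,B)=\sup_\mu\big(\mu\rho-P_B(\mu)\big).
$$
We also set $P_0(\mu)=\mu_+^{5/2}/15\pi^2$. By scaling, there is a function $\Theta$ such that
\begin{equation}\label{eq:Theta}
\boxed{\tau(\rho,B)=c_{\rm TF}\rho^{5/3}+kB^2\,\Theta(B/k^2)}
\end{equation}

\begin{lemma}\label{lem:Theta}
The function $\Theta$ is positive and continuous on $(0,\infty)$. It extends continuously to $[0,\infty]$, with $\Theta(0)=1/24\pi^2$ and $\Theta(\infty)=0$.
\end{lemma}

\section{Main results}

\subsection{The local density approximation}
Let $k_L(x)$ be the essential supremum of $k$ over the ball of radius $L$ around $x$.

\begin{theorem}[Magnetic LDA]\label{thm:lda}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. Let $(\rho,v)$ be a pair with $\rho\in L^\infty$ and $\nu\in H^1_{\rm loc}$, and let $L>0$. Then
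\begin{equation}\label{eq:lda}
\Big|\ol T(\rho,j)-\int\tau(\rho,|\nu|)\Big|\le\eps\int k|\nu|^2+C_\eps\int\Big(|\nabla\sqrt\rho|^2+\frac{\rho}{L^2}+L^2k_L|D\nu|^2\Big)
\end{equation}
whenever the right side is finite.
\end{theorem}

Every term in \eqref{eq:lda} is gauge-invariant, and no fraction of the Thomas--Fermi energy appears on the right. By Lemma~\ref{lem:Theta}, the first error is a small multiple of the vorticity term in \eqref{eq:Theta} wherever $|\nu|\lesssim k^2$.

To see what the theorem says, take a density of order one and a vorticity of order $b\le1$, both varying on a large scale $\ell$. With $L^2=\ell/b$, the error per volume is $O(\eps b^2)+C_\eps(\ell^{-2}+b/\ell)$. It is $o(b^2)$ as soon as $b\ell\to\infty$, that is, as soon as the cyclotron radius $1/b$ is small compared with $\ell$. If $b\ell$ stays bounded, the vorticity term is no larger than the gradient terms which the LDA leaves out. For comparison, a bound with the errors $\eps\int\rho^{5/3}+\eps^{-1}\int|\nabla\sqrt\rho|^2$ can only detect the vorticity term when $b^2\ell\to\infty$.

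For a rigid rotation we have $D\nu=0$ and may let $L\to\infty$. The smeared constant densities of \cite{CLT} have a von Weizs\"acker energy which is negligible compared with their volume. Thus \eqref{eq:lda} identifies the kinetic energy $\tau_{\rm UEG}$ defined there with $\tau$.

By \eqref{eq:ET}, the estimate \eqref{eq:lda} holds for $\ol E$ if $c_{\rm LO}\int\rho^{4/3}$ is added on the right. For large atoms this costs nothing.

\begin{corollary}[The Vignale--Rasolt formula]\label{cor:atom}
Fix a pair $(\rho,v)$ with $\rho\in L^\infty$ and $\nu\in H^1(\RR^3)^3$. Let $\rho_Z(x)=Z^2\rho(Z^{1/3}x)$ and $v_Z(x)=BZ^{-1/3}v(Z^{1/3}x)$, so that the vorticity is $B\nu(Z^{1/3}x)$. If $B/Z\to\infty$ and $B/Z^{4/3}\to0$, then
$$
\ol E(\rho_Z,\rho_Zv_Z)=Z^{7/3}c_{\rm TF}\int\rho^{5/3}+\frac{B^2}{Z^{1/3}}\Big(\frac1{24\pi^2}\int k|\nu|^2+o(1)\Big).
$$
\end{corollary}

At the lower end $B\sim Z$ the magnetic term has the order $Z^{5/3}$ of the exchange energy. At the upper end $B\sim Z^{4/3}$ the Landau levels change the leading term \cite{LSY}.

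\subsection{A gauge-invariant bound and representability}
The next bound needs no regularity of the vorticity. Let $M\rho$ be the Hardy--Littlewood maximal function of $\rho$.

\begin{theorem}\label{thm:gauge}
There is a universal constant $C$ such that every pair satisfies
\begin{equation}\label{eq:gauge}
\Big|\ol T(\rho,j)-c_{\rm TF}\int\rho^{5/3}\Big|\le C\int|\nabla\sqrt\rho|^2+C\int(M\rho)^{1/3}|\nu|^2 .
\end{equation}
In particular, if the right side is finite, then $\rho$ and $j$ are the density and the current of a density matrix of finite kinetic energy.
\end{theorem}

For bounded $\rho$ it is enough that $\nu\in L^2$. By Theorem~\ref{thm:lda}, the square of the vorticity cannot be replaced by a higher power. For $\nu=0$, the upper bound in \eqref{eq:gauge} has the form proposed by March and Young \cite{MY,LLS}, with an unspecified constant in front of the gradient term.

With $q$ spin states the functional is $q\ol T(\rho/q,j/q)$, by convexity, so both theorems carry over. For $q=2$ and the kinetic energy $p^2/2$, the vorticity term is $k_F|\nu|^2/24\pi^2$ with $k_F=(3\pi^2\rho)^{1/3}$, as in \cite{VR}.

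\section{Proofs}

We cut the Fermi sphere into caps, on each of which the particles move in one direction only. On a cap, the Hamiltonian is replaced by a first-order operator, whose spectral projection is explicit. This is an operator-valued version, in the spirit of \cite{LW}, of the one-dimensional construction of March and Young \cite{MY}. The cuts cost an energy of order $B^2$, which is the size of the term we are looking for. But the momentum along the field is conserved, so that cuts along circles of latitude are free. All the loss can therefore be confined to a thin belt around the equator. This is the belt of closed orbits, whose role is familiar from two-term Weyl laws \cite{DG,Ivrii}.

The partition of unity in the values of the density and the velocity is taken from \cite{LLS,SS,CLT}, and the removal of magnetic phases from integral kernels from \cite{Nenciu}.

\subsection{Reduction to a local estimate}
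Given a weight $0\le\chi\le1$, we call an operator $\Gamma$ of finite kinetic energy \emph{admissible} if
$$
0\le\Gamma\le\chi^2,\qquad \rho_\Gamma=\chi^2\rho,\qquad j_\Gamma=\chi^2\rho v .
$$
Let $\ol T_\chi$ be the infimum of $\Tr(p-v)^2\Gamma$ over such $\Gamma$. It is gauge-invariant, and it depends only on the values of $\rho$ and $v$ on $\{\chi\ne0\}$. Adding admissible operators gives $\ol T_\chi\le\sum_i\ol T_{\chi_i}$ when $\chi^2=\sum_i\chi_i^2$. For the partitions used below, which satisfy $\sum_i\chi_i^2=1_{\{\rho>0\}}$, the same argument and the IMS formula give
\begin{equation}\label{eq:IMS}
\ol T(\rho,j)\le\sum_i\ol T_{\chi_i}\le\ol T(\rho,j)+\int\rho\sum_i|\nabla\chi_i|^2 .
\end{equation}

We parametrize the Fermi balls close to the unit ball by small $c=(c_0,\vc)\in\RR\times\RR^3$:
\begin{gather*}
k(c)^2=1+c_0+|\vc|^2,\qquad h(c,p)=|p-\vc|^2-k(c)^2=p^2-1-c_0-2\vc\cdot p,\\
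\rho(c)=\rho_*k(c)^3,\qquad m(c)=\rho(c)(1,\vc),\qquad P(c)=\tfrac25\rho(c)k(c)^2 .
\end{gather*}
The ball $\{h<0\}$ has density and current $m(c)$, and $(2\pi)^{-3}\int\min(h,0)\dd p=-P(c)$.

The \emph{local data} are a number $B\ge0$, a small bounded function $u=(u_0,\vu)\in H^1(\RR^3;\RR^4)$, and two weights $\chi,\wt\chi\in H^1(\RR^3;[0,1])$. We require that $\wt\chi=1$ on $\{\chi\neq0\}$ and that $S=\{\wt\chi\ne0\}$ is bounded. We put
$$
A_B=\tfrac B2e_3\times x,\quad \rho=\rho(u),\quad v=A_B+\vu,\quad \cE=\|\nabla u\|_2^2+\|\nabla\chi\|_2^2+\|\nabla\wt\chi\|_2^2 .
$$

\begin{proposition}\label{prop:local}
For every $\eps>0$ there are $\delta,C_\eps>0$ such that all local data with $\|u\|_\infty\le\delta$ satisfy
$$
\Big|\ol T_\chi-\int\chi^2\big(\tfrac35\rho k^2+B^2\Theta(B)\big)\Big|\le\eps B^2|S|+C_\eps\cE .
$$
\end{proposition}

We first deduce the two theorems. Cover $\RR^3$ by balls $Q$ of diameter $L$ with bounded overlap. Choose $\varphi_Q,\wt\varphi_Q\in C_c^\infty(Q;[0,1])$ with gradients $O(1/L)$, such that $\sum_Q\varphi_Q^2=1$ and $\wt\varphi_Q=1$ on $\supp\varphi_Q$.

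\begin{lemma}\label{lem:glue}
Suppose that $v=\nabla g_Q+\frac12\vB_Q\times x+\va_Q$ on each $Q$, with $\vB_Q\in\RR^3$ and $\va_Q\in H^1(Q)^3$. Then
$$
\Big|\ol T(\rho,j)-\int\tau(\rho,|\nu|)\Big|\le\eps\int k|\nu|^2+C_\eps\int\Big(|\nabla\sqrt\rho|^2+\frac\rho{L^2}\Big)+C_\eps\sum_Q\int_Qk|D\va_Q|^2 .
$$
\end{lemma}

\begin{proof}
Take a smooth $\vartheta\ge0$ supported in $[-1,1]$ with $\sum_{n\in\ZZ}\vartheta(\cdot-n)^2=1$. Take a smooth $0\le\wt\vartheta\le1$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $\delta>0$ be small. For $i=(Q,n,l)$ with $n\in\ZZ$ and $l\in\ZZ^3$, put $k_i=e^{n\delta}$, $\va_i=\delta k_il$ and
$$
\chi_i=\varphi_Q\,\vartheta\Big(\frac{\log(k/k_i)}{\delta}\Big)\prod_{j=1}^3\vartheta\Big(\frac{(\va_Q-\va_i)_j}{\delta k_i}\Big).
$$
Define $\wt\chi_i$ in the same way with $\wt\varphi_Q$ and $\wt\vartheta$. Then $\sum\chi_i^2=1_{\{\rho>0\}}$, and the overlap of the sets $S_i=\{\wt\chi_i\ne0\}$ is bounded independently of $\delta$.

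Gauge away $\nabla g_Q+\va_i$, rotate $\vB_Q$ onto the third axis, and measure lengths in units of $1/k_i$. On $\{\chi_i\ne0\}$ the pair is then given by local data with
$$
B=|\vB_Q|/k_i^2,\qquad u=\wt\chi_i\,\big(k^2/k_i^2-1-|\va|^2,\ \va\big),\qquad\va=(\va_Q-\va_i)/k_i ,
$$
and $\|u\|_\infty\le C\delta$. In the original units, Proposition~\ref{prop:local} reads
$$
\Big|\ol T_{\chi_i}-\int\chi_i^2\Big(\tfrac35\rho k^2+k_i|\vB_Q|^2\Theta\big(|\vB_Q|/k_i^2\big)\Big)\Big|\le\eps k_i|\vB_Q|^2|S_i|+C_\eps\mathcal G_i,
$$
where $\mathcal G_i=\int_{S_i}(|\nabla\sqrt\rho|^2+\rho/L^2+k|D\va_Q|^2)$. We also have $\int\rho|\nabla\chi_i|^2\le C_\eps\mathcal G_i$.

Since $\Theta$ is continuous on $[0,\infty]$, for $\delta$ small we have on $S_i$
$$
\big|k_i|\vB_Q|^2\Theta(|\vB_Q|/k_i^2)-k|\nu|^2\Theta(|\nu|/k^2)\big|\le\eps k|\vB_Q|^2+C_\eps k|\nu-\vB_Q|^2 .
$$
To see this, use uniform continuity if $|\nu-\vB_Q|\le\delta|\vB_Q|$, and the boundedness of $\Theta$ otherwise. Finally $\nu-\vB_Q=\rot\va_Q$. We sum over $i$, use \eqref{eq:IMS}, and rename $\eps$.
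\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lda}]
Let $\vB_Q$ be the mean of $\nu$ over $Q$. A divergence-free $L^2$ field on a ball is the curl of an $H^1$ field, whose derivative is bounded in $L^2$ by a universal multiple of the given field \cite[Section I.3]{GR}. With the Poincar\'e inequality, we find $\va_Q$ such that
$$
\rot\va_Q=\nu-\vB_Q,\qquad \int_Q|D\va_Q|^2\le CL^2\int_Q|D\nu|^2.
$$
Then $v-\frac12\vB_Q\times x-\va_Q$ is a gradient on $Q$. As $\sup_Qk\le k_L$ on $Q$, Lemma~\ref{lem:glue} gives \eqref{eq:lda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Let $\rho\neq0$. The weight $\varpi=(M\rho)^{1/3}\ge\rho^{1/3}$ is locally bounded from below, and it belongs to the Muckenhoupt class $A_1$ with a universal constant. Hence the Riesz transforms are bounded on $L^2(\varpi)$ with a universal norm; see \cite[Chapter V]{Stein} for both facts. The matrix field $D\rot(-\Delta)^{-1}\nu$ consists of double Riesz transforms of $\nu$, and its rows are curl-free. So it equals $Dw$ for some $w\in H^1_{\rm loc}$, and $\int\varpi|Dw|^2\le C\int\varpi|\nu|^2$.

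Since $\nu$ is divergence-free, $\rot w-\nu$ is harmonic. It lies in $L^2(\varpi)$ and $\int\varpi=\infty$, so it vanishes by the mean value property and the $A_2$ condition. Thus $v-w$ is a gradient. Apply Lemma~\ref{lem:glue} with $\vB_Q=0$, $\va_Q=w$ and $\eps=1$, and let $L\to\infty$. Since $\Theta$ is bounded, \eqref{eq:gauge} follows.
\end{proof}

\subsection{Local operators}
Let $|B|\le1$ and $\vpi=p-A_B$. For $e\in\{\pm e_1,\pm e_2,\pm e_3\}$ we write $\vpi_e=e\cdot\vpi$. Let $\Phi_B(x,y)=\exp(\frac{iB}2e_3\cdot(y\times x))$. If an operator $K$ has the kernel $\Phi_BK^\circ$, we call $K^\circ$ its \emph{reduced kernel}. Then
\begin{equation}\label{eq:star}
(K_1K_2)^\circ(x,y)=\int K_1^\circ(x,z)K_2^\circ(z,y)\,e^{\frac{iB}2e_3\cdot((z-y)\times(x-z))}\dd z .
\end{equation}
Moreover, $\vpi$ acts on reduced kernels as $-i\nabla_x-A_B(x-y)$, and $e^{is\vpi_e}$ has the reduced kernel $\delta(x+se-y)$.

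We consider families $K[B,u]$, where $u$ runs through a small ball of $L^\infty(\RR^3;\RR^4)$. Put $|w|_{x,N}=\int\langle x-z\rangle^{-N}|w(z)|\dd z$. We write $K\in\cA$ if $K^\circ$ is smooth in $(x,y,B,u)$, is translation covariant,
$$
K^\circ[B,u(\cdot+z)](x,y)=K^\circ[B,u](x+z,y+z),
$$
and satisfies, for all $\beta$, all $n\ge0$ and all $N>3$,
\begin{equation}\label{eq:class}
\big|\partial^\beta_{x,y,B}\,\mathrm d_u^nK^\circ(x,y)(w_1,\dots,w_n)\big|\le C_{\beta,n,N}\langle x-y\rangle^{-N}\prod_{i=1}^n|w_i|_{x,N}.
\end{equation}
We also need three related classes.
\begin{itemize}
\item $\cA_e$ consists of the families with kernels $\delta((x-y)\cdot e)\Phi_BK^\circ$, where $K^\circ$ has the same properties on the set $(x-y)\cdot e=0$. These operators act separately in each plane orthogonal to $e$.
\item A \emph{local density} is a function $f[B,u](x)$ with the same properties for $y=x$.
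\item $\cI$ is the ideal of all $K\in\cA$ such that $K[0,c]=0$ for every constant $c$.
\end{itemize}

Fix a real even Schwartz function $\phi$ with $\int\phi=1$, and let $\bar u=\phi*u$. The following facts are immediate from \eqref{eq:star} and the inequality $|w|_{y,N}\le C\langle x-y\rangle^N|w|_{x,N}$. The classes $\cA$ and $\cA_e$ are $*$-algebras. The class $\cA$ is stable under multiplication on either side by $\cA_e$, by $\bar u$, by $\vpi_e$ and by $e^{is\vpi_e}$. The class $\cA_e$ is stable under conjugation by $e^{is\vpi_e}$. In the last two operations, each constant in \eqref{eq:class} grows at most polynomially in $s$. By Fourier inversion of $\sigma(\xi)/(1+\xi^2)$, the class $\cA$ is also stable under $\sigma(\vpi_e)$ if $\sigma$ and all its derivatives are bounded.

There are two basic examples. Let $g(c,p)$ be real, smooth and compactly supported in $p$, with inverse Fourier transform $\check g(c,z)$. Then $\Op(g)\in\cA$ is the self-adjoint family with reduced kernel
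$$
\tfrac12\big(\check g(\bar u(x),x-y)+\check g(\bar u(y),x-y)\big).
$$
For symbols of the two momenta orthogonal to $e$, the same formula defines an element of $\cA_e$. Next, for $\omega\in C_c^\infty(\RR^6;\mathbb C^4)$, let $\Lin(\omega)\in\cA$ have the reduced kernel
$$
(2\pi)^{-6}\iint e^{ip\cdot x-ip'\cdot y}\,\omega(p,p')\cdot\hat u(p-p')\dd p\dd p' ,\qquad \hat u(q)=\int e^{-iq\cdot x}u(x)\dd x .
$$
This is the integral of $u(z)$ against a Schwartz function of $(x-z,y-z)$.

Let $\mathsf R\psi(x)=\ol{\psi(-x)}$. We call a family \emph{symmetric} if $\mathsf RK[B,u]\mathsf R=K[-B,u(-\,\cdot)]$. Examples are $\vpi$, $\Op(g)$, and $\Lin(\omega)$ for real $\omega$. Symmetry is preserved by products and by real functions of self-adjoint operators. If $K$ is symmetric and self-adjoint, then $K^\circ[B,c]$ is even in $B$. Its diagonal $f$ is then real and satisfies $f[B,u](-x)=f[-B,u(-\,\cdot)](x)$. We call such a local density symmetric as well.

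For self-adjoint $D$ we write $\theta(D)=\frac12(1-\operatorname{sgn}D)$.

\begin{lemma}\label{lem:D}
Let $\Lambda\in\cA_e$ be self-adjoint and let $D=\vpi_e-\Lambda$.
\begin{itemize}
\item[(i)] The families $e^{isD}e^{-is\vpi_e}-1$ and $e^{is\Lambda}-1$ belong to $\cA_e$, with constants that grow polynomially in $s$.
\item[(ii)] If $G_1,G_2\in\cA$, the reduced kernel of $G_1\theta(D)G_2$ satisfies \eqref{eq:class} on the set $(x-y)\cdot e=0$. In particular, its diagonal is a local density.
\item[(iii)] Every self-adjoint $W\in\cI$ can be written as $W=\Lambda'+D\Xi+\Xi D$. Here $\Lambda'\in\cA_e$ and $\Xi$ are bounded and self-adjoint, and $\Lambda'\cA,\Xi\cA\subset\cI$. Both vanish at those $(B,u)$ at which $W$ does, and both are symmetric if $W$ and $\Lambda$ are.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In both cases we deal with the solution of $\partial_sY_s=-iY_sK_s$, $Y_0=1$, where $K_s\in\cA_e$ is self-adjoint and of polynomial growth. Indeed, $K_s=e^{is\vpi_e}\Lambda e^{-is\vpi_e}$ or $K_s=-\Lambda$. The Dyson series shows that $Y_s-1\in\cA_e$, so only the growth is in question.

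The operator $Y_{r,s}=Y_r^*Y_s$ is unitary in each plane. By Duhamel's formula and induction, its iterated commutators with $x$ are polynomially bounded in norm. We have
$$
Y_{r,s}=1-i\int_r^sK_t\dd t-\int_r^s\!\!\int_r^tK_{t'}Y_{t',t}K_t\dd t'\dd t .
$$
Multiplying a kernel by $x-y$ amounts to a commutator with $x$. So the Schwarz inequality in the last term gives \eqref{eq:class} for $\beta=n=0$, with polynomial constants.

Now differentiate the equation for $(Y_s-1)^\circ$ with respect to $x$, $y$, $B$ and $u$. By \eqref{eq:star}, each derivative solves an equation whose source contains only derivatives of $(Y_s-1)^\circ$ of lower order. Its homogeneous part is either the original one or zero. Duhamel's formula and induction on the order complete the proof.

(ii) We have $\operatorname{sgn}D=\frac2\pi\int_0^\infty s^{-1}\sin(sD)\dd s$ strongly. For $s\le1$ we write $s^{-1}\sin(sD)=\int_0^1\cos(tsD)\dd t\,D$ and use $DG_2\in\cA$. It therefore suffices to show that $G_1e^{isD}G_2$ obeys the stated bounds with constants that decay rapidly in $s$.

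Write $e^{isD}=Y_se^{is\vpi_e}$. The kernel is an integral of $G_1(x,z)Y_s(z,z')G_2(z'+se,y)$ over $(z-z')\cdot e=0$. If $(x-y)\cdot e=0$, then $\langle s\rangle\le C\langle x-z\rangle\langle z'+se-y\rangle$. First fix the decay required of $Y_s-1$, which costs a power of $\langle s\rangle$ by (i). Then take the decay of $G_1$ and $G_2$ as high as needed.

(iii) Write $W=\int W_s\dd s$, where $W_s$ has the kernel $W(x,y)\delta((x-y)\cdot e-s)$. Then $W_s^*=W_{-s}$, and $W_se^{is\vpi_e}\in\cA_e$ with constants that decay rapidly in $s$. Let $X_{s,r}=e^{irD/2}W_se^{irD/2}$. By (i), $X_{s,r}e^{i(s-r)\vpi_e}\in\cA_e$, again with rapid decay in $s$, uniformly for $|r|\le|s|$. Since $\partial_rX_{s,r}=\frac i2(DX_{s,r}+X_{s,r}D)$, we may take
$$
\Lambda'=\int_\RR X_{s,s}\dd s,\qquad \Xi=-\frac i2\int_\RR\int_0^sX_{s,r}\dd r\dd s .
$$
Both the adjoint and the conjugation by $\mathsf R$ exchange $X_{s,r}$ with $X_{-s,-r}$. This gives self-adjointness and symmetry.
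\end{proof}

By Mehler's formula, $e^{-\vpi_1^2-\vpi_2^2}\in\cA_{e_3}$. Part (i) and Fourier inversion then show that $f(\vpi_1^2+\vpi_2^2)\in\cA_{e_3}$ for $f\in C_c^\infty(\RR)$. A further Fourier inversion in the second variable gives $f(\vpi_1^2+\vpi_2^2,p_3)\in\cA$ for $f\in C_c^\infty(\RR^2)$.

The next lemma freezes $u$ at its local value. In it, $f[B,u(x)]$ is the value of $f$ for the constant function $u(x)$. For $I\in\cA$ we put $|I|_B=\|I^\circ[B,0](\cdot,0)\|_2$, which is the Hilbert--Schmidt norm per volume at $u=0$.

\begin{lemma}\label{lem:freeze}
Let $u\in H^1$ be small in $L^\infty$, and let $f$ be a local density.
\begin{itemize}
\item[(i)] $\|f[B,u]-f[B,u(\cdot)]\|_2+\|\nabla f[B,u]\|_2\le C\|\nabla u\|_2$.
\item[(ii)] If $f$ is symmetric and $g\in H^1\cap L^\infty$, then
\begin{multline*}
\Big|\int g(x)\big(f[B,u](x)-f[B,u(x)]\big)\dd x\Big|\\
\le C\|\nabla u\|_2\big(\|\nabla g\|_2+\|g\|_\infty\|\nabla u\|_2+|B|\|g\|_2\big).
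\end{multline*}
\item[(iii)] If $I\in\cI$, then $\|I\chi\|_{\rm HS}\le(|I|_B+C|B|\|u\|_\infty)|S|^{1/2}+C\|\nabla u\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
For large $N$, the function $d(x)=|u-u(x)|_{x,N}$ has $\|d\|_2\le C\|\nabla u\|_2$. This proves the first bound in (i). The second follows from covariance and $\|u(\cdot+z)-u\|_2\le|z|\|\nabla u\|_2$.

For (iii), replacing $u$ by $u(y)$ in $I^\circ(x,y)$ costs $C\langle x-y\rangle^{-N}d(y)$. Replacing it further by $0$ costs $C|B||u(y)|\langle x-y\rangle^{-N}$, because $I[0,c]=0$.

For (ii), Taylor's formula gives
$$
f[B,u](x)-f[B,u(x)]=\int\mathfrak k(B,u(x),z)\cdot\big(u(x+z)-u(x)\big)\dd z+O(d(x)^2).
$$
Here $\mathfrak k$ and its derivatives in the first two variables are $O(\langle z\rangle^{-N})$. Replacing $B$ by $0$ in $\mathfrak k$ costs $C|B|\|g\|_2\|\nabla u\|_2$. By symmetry, $F(x,z)=g(x)\mathfrak k(0,u(x),z)$ is even in $z$. The substitution $(x,z)\to(x+z,-z)$ turns the remaining integral into
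$$
-\frac12\iint\big(F(x+z,z)-F(x,z)\big)\cdot\big(u(x+z)-u(x)\big)\dd x\dd z ,
$$
and the Schwarz inequality gives the claim.
\end{proof}

\subsection{Caps and the trial state}\label{sec:caps}
Fix $0<\eta\le1/8$. From now on $C$ is independent of $\eta$, while $C_\eta$ may depend on it.

Choose smooth nonnegative functions with $\sigma_0^2+\sigma_+^2+\sigma_-^2=1$, such that $\supp\sigma_0\subset[-2,2]$ and $\supp\sigma_\pm\subset\pm[1,\infty)$. Choose a second smooth partition $\zeta^2+\zeta_\infty^2=1$, with $\zeta=1$ on $[0,2]$ and $\zeta=0$ on $[3,\infty)$. With $\zeta=\zeta(\vpi^2)$ and $\Sigma=\sigma_0(p_3/\eta)$, let
\begin{gather*}
\Psi_\infty=\zeta_\infty(\vpi^2),\qquad \Psi_{\pm e_3}=\sigma_\pm(p_3/\eta)\zeta,\qquad \Psi_{\pm e_1}=\sigma_\pm(4\vpi_1)\zeta\Sigma,\\
\Psi_{\pm e_2}=\sigma_\pm(4\vpi_2)\sigma_0(4\vpi_1)\zeta\Sigma,\qquad \Psi_0=\sigma_0(4\vpi_2)\sigma_0(4\vpi_1)\zeta\Sigma .
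\end{gather*}
Then $\sum_\alpha\Psi_\alpha^*\Psi_\alpha=1$ exactly. The operators $1-\Psi_\infty$ and $\Psi_\alpha$, $\alpha\ne\infty$, belong to $\cA$. We call the indices $\pm e_3$ \emph{polar}, and the indices $\pm e_1,\pm e_2,0$ \emph{equatorial}.

At $B=0$, the $\Psi_\alpha$ are Fourier multipliers $\psi_\alpha(p)$. We choose $\phi$ with $\hat\phi$ supported in a ball so small that
\begin{equation}\label{eq:m}
\mathfrak m(p,p'):=\sum_\alpha\psi_\alpha(p)\psi_\alpha(p')\ge\tfrac12\qquad\text{if } p-p'\in\supp\hat\phi .
\end{equation}

On $\supp\psi_e$ we have $e\cdot p\ge r$, where $r=\eta$ in the polar case and $r=1/4$ otherwise. Let $\mathrm s(t)$ be smooth, equal to $\sqrt t$ for $t\ge r^2/16$, and between $0$ and $r/4$ for smaller $t$. Then $(\xi^2-t)/(\xi-\mathrm s(t))$ is smooth and positive for $\xi>r/2$. We apply this with $\xi=e\cdot(p-\vc)$ and $t=k(c)^2-|p_\perp-\vc_\perp|^2$, where $\perp$ denotes the part orthogonal to $e$. Inserting cutoffs, we obtain, for small $c$, real smooth symbols $\lambda_e(c,p_\perp)$, $g_e(c,p)$ and $g_e'(c,p)$ of compact momentum support. With $d_e=e\cdot p-\lambda_e$, they satisfy
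\begin{equation}\label{eq:fact}
h=g_\alpha^2d_\alpha\ \text{ on }\supp g_\alpha'\cup\supp\psi_\alpha,\qquad g_\alpha g_\alpha'=1\ \text{ on }\supp\psi_\alpha
\end{equation}
for $\alpha=e$. Since $h<0$ on the cube $[-\frac12,\frac12]^3\supset\supp\psi_0$, we can also arrange \eqref{eq:fact} for $\alpha=0$, with $d_0=-1$. The equatorial symbols are chosen independently of $\eta$. The polar ones are chosen so that at $c=0$ they are smooth functions of $(p_1^2+p_2^2,p_3)$.

Let $G_\alpha=\Op(g_\alpha)$, $G_\alpha'=\Op(g_\alpha')$, $D_e=\vpi_e-\Op(\lambda_e)$ and $D_0=-1$. In the polar case we make one modification. If $f$ is one of the three symbols at $c=0$, we add $f(\vpi_1^2+\vpi_2^2,p_3)-\Op(f)$ to its quantization. This difference vanishes at $B=0$. The operators now have the following properties.
\begin{itemize}
\item[(P1)] For $B=0$ and constant $u$, they are the Fourier multipliers given by their symbols.
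\item[(P2)] For $u=0$ and every $B$, the polar operators are functions of the commuting operators $\vpi_1^2+\vpi_2^2$ and $p_3$. Hence the identities \eqref{eq:fact} hold exactly, with $\vpi^2-1$ in place of $h$.
\item[(P3)] For $u=0$, the equatorial operators commute with $p_3$. They depend on $\eta$ only through the right factor $\Sigma$ of $\Psi_\alpha$.
\end{itemize}
Our trial state is
\begin{equation}\label{eq:trial}
\gamma[B,u]=\sum_{\alpha\ne\infty}\Psi_\alpha^*\theta(D_\alpha)\Psi_\alpha .
\end{equation}
It is symmetric, it satisfies $0\le\gamma\le1$, and $\gamma[0,c]=1(h(c,p)<0)$ by (P1).

\subsection{An operator lower bound}
Let $H=\vpi^2-1-\bar u_0-\bar\vu\cdot\vpi-\vpi\cdot\bar\vu$.

\begin{lemma}\label{lem:lower}
There are symmetric families $\wt G_\alpha\in\cA$ and $\wt D_\alpha$, with $\wt D_0=-1$ and $\wt D_e-\vpi_e\in\cA_e$ self-adjoint, such that the following holds. If $\|u\|_\infty$ is small enough depending on $\eta$, then
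$$
H\ge-H^-+R,\qquad H^-=-\sum_{\alpha\neq\infty}\wt G_\alpha^*\wt D_\alpha\theta(\wt D_\alpha)\wt G_\alpha\ge0,
$$
where the trace norm of $\chi R\chi$ is at most $C\sqrt\eta\,B^2|S|+C_\eta\|\nabla u\|_2^2$.

We have $\wt G_\alpha=G_\alpha\Psi_\alpha$ and $\wt D_\alpha=D_\alpha$ if $B=0$ and $u$ is constant, and also if $u=0$ and $\alpha$ is polar. For $u=0$ and equatorial $\alpha$, both operators commute with $p_3$, and they depend on $\eta$ only through a right factor $\Sigma$ of $\wt G_\alpha$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Localization.} Let $\wt H=H-\Lin(\omega)$, where
$$
\omega(p,p')=\hat\phi(p-p')\big(\mathfrak m(p,p')^{-1}-1\big)(1,p+p').
$$
This function is smooth by \eqref{eq:m}. It has compact support, since $\mathfrak m=1$ for large momenta. It vanishes for $p=p'$, so $\wt H=H$ for constant $u$. Put
$$
R_0=H-\sum_\alpha\Psi_\alpha^*\wt H\Psi_\alpha\in\cA .
$$
At $B=0$, the sum multiplies the kernel of $\wt H$ in momentum space by $\mathfrak m$. So $R_0[0,u]=0$ for every $u$, by the choice of $\omega$. Since $R_0^\circ[B,c]$ is even in $B$, it follows that $R_0=BR_1$ with $R_1\in\cI$.

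At $u=0$, the operator $H=\vpi^2-1$ commutes with $\zeta$ and $p_3$. Hence $R_0[B,0]=\Sigma R'\Sigma$, where $R'\in\cA$ does not depend on $\eta$, commutes with $p_3$, and has a reduced kernel of order $B^2$. The factor $\Sigma$ restricts $p_3$ to an interval of length $4\eta$, and therefore $|(1+\vpi^2)R_1|_B\le C\sqrt\eta\,|B|$. By the diamagnetic inequality, $\|\chi(1+\vpi^2)^{-1}\|_{\rm HS}\le C|S|^{1/2}$. Lemma~\ref{lem:freeze}(iii), applied to $(1+\vpi^2)R_1$, now shows that $\chi R_0\chi$ satisfies the bound claimed for $\chi R\chi$.

We have $\wt H\ge\frac34\vpi^2-\frac54$ for small $u$, and $\vpi^2\ge2$ on the range of $\Psi_\infty$. So the term $\alpha=\infty$ is nonnegative and may be dropped.

\textbf{Step 2. Factorization.} Fix $\alpha\ne\infty$ and omit it from the notation. Let
$$
X=\wt H-GDG,\qquad W=G'XG',\qquad I=G'G\Psi-\Psi .
$$
By (P1) and \eqref{eq:fact}, the families $W$, $I$, $X\Psi$ and $XI$ belong to $\cI$. Since $\Psi^*GWG\Psi=(\Psi+I)^*X(\Psi+I)$, we have
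$$
\Psi^*\wt H\Psi=\Psi^*G(D+W)G\Psi-I^*X\Psi-(X\Psi)^*I-I^*XI .
$$
Write $W=\Lambda'+D\Xi+\Xi D$ by Lemma~\ref{lem:D}(iii). For $\alpha=0$, take instead $\Lambda'=0$ and $\Xi=-W/2$. With $\wt D=D+\Lambda'$,
$$
D+W=(1+\Xi)\wt D(1+\Xi)-\Xi\Lambda'-\Lambda'\Xi-\Xi\wt D\Xi .
$$
Put $\wt G=(1+\Xi)G\Psi$. Then $\Psi^*\wt H\Psi-\wt G^*\wt D\wt G$ is a sum of six terms $-I_1^*I_2$, where $I_1$ and $I_2$ are among
\begin{equation}\label{eq:list}
I,\quad X\Psi,\quad XI,\quad\Xi G\Psi,\quad\Lambda'G\Psi,\quad\wt D\Xi G\Psi .
\end{equation}
All of these belong to $\cI$. Moreover, $\wt G^*\wt D\wt G\ge\wt G^*\wt D\theta(\wt D)\wt G$.

\textbf{Step 3. The remainders.} Let $u=0$. For polar $\alpha$, the families \eqref{eq:list} and $W$ vanish by (P2). For equatorial $\alpha$, each family in \eqref{eq:list} has the form $I^0\Sigma$ by (P3), where $I^0\in\cA$ does not depend on $\eta$ and commutes with $p_3$. Since $I^0\Sigma$ vanishes at $B=0$, the Fourier transform of its reduced kernel is bounded by $C|B|\langle p\rangle^{-2}\sigma_0(p_3/\eta)$. In both cases $|I_j|_B\le C\sqrt\eta\,|B|$. Lemma~\ref{lem:freeze}(iii) now gives, for $\|u\|_\infty$ small,
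$$
\|I_1\chi\|_{\rm HS}\|I_2\chi\|_{\rm HS}\le C\eta B^2|S|+C_\eta\|\nabla u\|_2^2 .
$$
The last assertions of the lemma are clear from the construction.
\end{proof}

\subsection{The Landau term}
For an operator $\gamma$ and a constant $c$, let
\begin{gather*}
m_\gamma=(\rho_\gamma,J_\gamma),\qquad J_\gamma=j_\gamma-\rho_\gamma A_B,\qquad t_\gamma(x)=\sum_j(\vpi_j\gamma\vpi_j)(x,x),\\
\mathfrak h_\gamma(c)=t_\gamma-(1+c_0)\rho_\gamma-2\vc\cdot J_\gamma .
\end{gather*}
Given local data, we put
$$
\cH(\Gamma)=\Tr\big((p-v)^2-k^2\big)\Gamma=\int\mathfrak h_\Gamma(u),\qquad \cM=\int\chi^2\big(B^2\Theta(B)-P(u)\big).
$$
Proposition~\ref{prop:local} says that the infimum of $\cH$ over admissible operators differs from $\cM$ by at most $\eps B^2|S|+C_\eps\cE$. We will use the identity
\begin{equation}\label{eq:loc}
\cH(\chi\gamma\chi)=\int\big(\chi^2\mathfrak h_\gamma(u)+\chi\nabla\chi\cdot\nabla\rho_\gamma+\rho_\gamma|\nabla\chi|^2\big).
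\end{equation}

\begin{lemma}\label{lem:main}
For every $\eps>0$ there are $\delta,C_\eps>0$ such that the following holds for all local data with $\|u\|_\infty\le\delta$.
\begin{itemize}
\item[(a)] Every admissible $\Gamma$ satisfies $\cH(\Gamma)\ge\cM-\eps B^2|S|-C_\eps\cE$.
\item[(b)] There is a density matrix $\gamma$ with $\cH(\chi\gamma\chi)\le\cM+\eps B^2|S|+C_\eps\cE$, such that $r=m_\gamma-m(u)$ satisfies
$$
\|r\|_\infty\le\eps,\qquad\|\nabla r\|_2^2\le C_\eps\cE,\qquad\int_S|r|^2\le\eps B^2|S|+C_\eps\cE .
$$
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1. Constant data.} Let $\gamma$ be the state \eqref{eq:trial}. By Lemma~\ref{lem:D}(ii), $m_\gamma$, $t_\gamma$ and the diagonal of $H^-$ are symmetric local densities. So the functions
$$
e^+(B,c)=\mathfrak h_{\gamma[B,c]}(c),\qquad e^-(B,c)=-H^-[B,c](x,x)
$$
are smooth and even in $B$. By (P1) and \eqref{eq:fact}, $e^\pm(0,c)=-P(c)$. We claim that
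\begin{equation}\label{eq:Landau}
|e^\pm(B,0)+P_B(1)|\le C\eta B^2 .
\end{equation}

The two-dimensional pressure is
\begin{equation}\label{eq:2d}
\mathsf p_B(t)=\frac B{2\pi}\sum_{n\ge0}\big(t-(2n+1)B\big)_+=\frac{t^2-\operatorname{dist}(t,2B\ZZ)^2}{8\pi},\qquad t\ge0,
\end{equation}
and $P_B(\mu)=\frac1{2\pi}\int_{\xi^2<\mu}\mathsf p_B(\mu-\xi^2)\dd\xi$. We put $\mathsf p_0(t)=t^2/8\pi$. By (P2), the polar indices contribute to both $e^+(B,0)$ and $e^-(B,0)$ exactly
$$
-\frac1{2\pi}\int_{-1}^1\big(1-\sigma_0(\xi/\eta)^2\big)\,\mathsf p_B(1-\xi^2)\dd\xi .
$$

The equatorial indices contribute the diagonal of $\Sigma X\Sigma$. Here $X$ does not depend on $\eta$ and commutes with $p_3$. It is a finite sum of elements of $\cA$ and of operators $G_1\theta(D)G_2$ whose direction $e$ is orthogonal to $e_3$. This diagonal equals
$$
\frac1{2\pi}\int\sigma_0(\xi/\eta)^2f(B,\xi)\dd\xi,\qquad f(B,\xi)=\int X^\circ(te_3,0)e^{-i\xi t}\dd t .
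$$
By Lemma~\ref{lem:D}(ii), $|\partial_B^2f|\le C$. The contribution is even in $B$, so it differs by at most $C\eta B^2$ from its value at $B=0$. That value is $-\frac1{2\pi}\int\sigma_0(\xi/\eta)^2\mathsf p_0(1-\xi^2)\dd\xi$. Since $|\mathsf p_B-\mathsf p_0|\le CB^2$, this proves \eqref{eq:Landau}.

As $B\to0$, both $(P_0(1)-P_B(1))/B^2$ and $\Theta(B)$ tend to $1/24\pi^2$; see Section~\ref{sec:further}. Also, $(e^\pm(B,c)-e^\pm(0,c))/B^2$ is a smooth function of $(B,c)$. Hence there is a $\delta_\eta>0$ such that
\begin{equation}\label{eq:const}
|e^\pm(B,c)+P(c)-B^2\Theta(B)|\le C\eta B^2\qquad\text{for } B,|c|\le\delta_\eta .
\end{equation}

\textbf{Step 2. Weak fields.} Let $B,\|u\|_\infty\le\delta_\eta$, after decreasing $\delta_\eta$ if necessary. If $\Gamma$ is admissible, then $\Gamma=\chi\gamma'\chi$ with $0\le\gamma'\le1$. So Lemma~\ref{lem:lower} gives
$$
\Tr H\Gamma\ge-\int\chi^2H^-(x,x)-C\sqrt\eta\,B^2|S|-C_\eta\cE .
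$$
We freeze $u$ by Lemma~\ref{lem:freeze}(ii). The mixed error is $C_\eta B|S|^{1/2}\|\nabla u\|_2\le\eta B^2|S|+C_\eta\cE$. Next,
$$
\cH(\Gamma)-\Tr H\Gamma=\int\chi^2\rho\,(1,2\vu)\cdot(\bar u-u).
$$
This is at most $C_\eta\cE$ in absolute value, by the same lemma with $f=\bar u$ and $B=0$. Now \eqref{eq:const} gives (a), if $\eta$ is small enough.

For (b) we take the state \eqref{eq:trial} and freeze $u$ in each term of $\int\chi^2\mathfrak h_\gamma(u)$. Then \eqref{eq:loc}, Lemma~\ref{lem:freeze} and \eqref{eq:const} give the bound on the energy. By evenness, $|m_{\gamma[B,c]}-m(c)|\le C_\eta B^2$. Together with Lemma~\ref{lem:freeze}(i), this gives the bounds on $r$ when $\delta_\eta$ is small enough.

\textbf{Step 3. Other fields.} Let $B\ge\delta_\eta$, with $\eta$ and $\delta_\eta$ now fixed. Choose $\mu_B$ with $P_B'(\mu_B)=\rho_*$. Comparing the sum with an integral gives $|\mu_B-1|\le B$. The state $\gamma=1(\vpi^2\le\mu_B)$ has $m_\gamma=m(0)$ and $t_\gamma=\tau(\rho_*,B)$. Every $0\le\Gamma\le\chi^2$ satisfies $\Tr(\vpi^2-\mu_B)\Gamma\ge-P_B(\mu_B)\int\chi^2$. Since $\tau(\rho_*,B)-\rho_*=B^2\Theta(B)-P(0)$, the energy bounds in (a) and (b) hold with the error $C(1+B)\|u\|_\infty|S|+C\cE$. Moreover $r=m(0)-m(u)$. All claims follow if $\delta$ is small compared with $\eps\delta_\eta^2$.
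\end{proof}

\subsection{Exact constraints}
The state of Lemma~\ref{lem:main}(b) has only approximately the right density and current. We first meet the constraints exactly, without regard to the constant in front of $B^2$.

\begin{lemma}\label{lem:exact}
There are universal constants $\delta_*,C_*>0$ such that, for $u\in H^1_{\rm loc}$ with $\|u\|_\infty\le\delta_*$ and every $B\ge0$,
$$
\ol T_\chi\le\int\chi^2\tfrac35\rho k^2+C_*\int_S\big(B^2+|\nabla u|^2+|\nabla\chi|^2+|\nabla\wt\chi|^2\big).
$$
\end{lemma}

\begin{proof}
\textbf{Step 1. Reduction to $B=0$.} Suppose that for $B=0$ and small $u\in H^1$ we can find an admissible $\Gamma$ with
\begin{equation}\label{eq:zero}
\cH(\Gamma)\le-\int\chi^2P(u)+C\big(\|\nabla u\|_2^2+\|\nabla\chi\|_2^2\big).
\end{equation}
For general data, let $\chi_l=\chi\prod_j\vartheta((A_B)_j/\delta_*-l_j)$ for $l\in\ZZ^3$, and define $\wt\chi_l$ likewise from $\wt\chi$ and $\wt\vartheta$. After gauging away the constant $\delta_*l$, the velocity on $\{\wt\chi_l\ne0\}$ is $O(\delta_*)$. So we can apply \eqref{eq:zero} to $\chi_l$, with the parameters of the pair multiplied by $\wt\chi_l$, as in Lemma~\ref{lem:glue}. Since $\ol T_\chi\le\sum_l\ol T_{\chi_l}$, the lemma follows.

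It remains to prove \eqref{eq:zero}. Let $B=0$ and $\eta=1/8$. We construct a density matrix depending on a small function $y\in L^2\cap L^\infty(\RR^3;\RR^4)$, whose moments are $m(0)+y$ to first order.

The derivative of $u\mapsto m_{\gamma[0,u]}$ at $u=0$ is the convolution with an even, rapidly decaying matrix kernel. Its Fourier transform $\mathcal L(q)$ is smooth, and $\mathcal L(0)=m'(0)$ is invertible. Choose smooth even functions with $\kappa_1+\kappa_2+\kappa_3=1$ as follows. The function $\kappa_1$ equals $1$ near $0$ and is supported in a small ball on which $\mathcal L$ is invertible. The function $\kappa_3$ equals $0$ for $|q|\le2$ and $1$ for $|q|\ge3$. Then $\kappa_2\in C_c^\infty(\RR^3\setminus\{0\})$.

\textbf{Step 2. Low frequencies.} Let $\gamma_1=\gamma[0,(\kappa_1\mathcal L^{-1})(p)y]$. Its moments are $m(0)+\kappa_1(p)y$ to first order. For every $y$, this state acts as the identity on $\{|p|\le1/8\}$ and as zero on $\{p^2\ge3\}$.

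\textbf{Step 3. Intermediate frequencies.} Let $f_-,f_+\ge0$ be smooth and positive exactly on $\{|p|<1\}$ and on $\{|p|>1\}$, respectively. With $q=p-p'$ and $\xi=(p+p')/2$, put
\begin{gather*}
F(\xi,q)=f_-(p')f_+(p)-f_-(p)f_+(p'),\\
\mathcal N(q)=(2\pi)^{-3}\int|F(\xi,q)|\,(1,\xi)^{\mathsf T}(1,\xi)\dd\xi .
\end{gather*}
The two terms of $F$ have disjoint interiors of support. So the matrix $\mathcal N$ is smooth and even, and it is positive definite for $q\ne0$. Let $V=\Lin(\omega)$ be the family, linear in $y$, with
$$
\omega=-5i\kappa_2(q)F(\xi,q)\,(1,\xi)\,\mathcal N(q)^{-1}.
$$
It is self-adjoint, it vanishes for constant $y$, and $iV$ is symmetric. The operator $U=1+iV-V^2$ is a contraction for small $y$, because $U^*U=1-V^2+V^4$. Hence $U\gamma_1U^*$ is a density matrix. To first order it differs from $\gamma_1$ by $i[V,1(|p|<1)]$. Since $(1_{|p'|<1}-1_{|p|<1})F=|F|$, the moments of this commutator are $5\kappa_2(p)y$.

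\textbf{Step 4. High frequencies.} Let $\Pi=1(|p|\le1/16)$. Let $\mathfrak f\ge0$ be smooth, even, nonzero and supported in $\{|p|<1/16\}$. For a small real function $b$ with Fourier support in $\{|q|\ge2\}$, let
$$
X=b\,\mathfrak f(p),\qquad Y=\Pi+X-X^*X,\qquad\Delta[b]=YY^*-\Pi .
$$
Since $\Pi X=0$ and $X\Pi=X$, we have $Y^*Y=\Pi-X^*X+(X^*X)^2\le\Pi$.

Choose four affinely independent points $p_1,\dots,p_4$ with $|p_a|\le1/16$, and let $\Delta_a=e^{ip_a\cdot x}\Delta[b_a]e^{-ip_a\cdot x}$. Then $\gamma_1+\Delta_a$ is a density matrix. Indeed, it replaces the identity on $\{|p-p_a|\le1/16\}$ by an operator between $0$ and $1$ which lives on the union of this ball with $\{|p|\ge15/8\}$.

The operator $\Delta[b]$ has a real kernel, so $m_{\Delta_a}=(1,p_a)\rho_{\Delta[b_a]}$. It is a polynomial of degree four in $b$, with linear part $X+X^*$. Its density is $\mathfrak f_0b$, where $\mathfrak f_0=2(2\pi)^{-3}\int\mathfrak f$, plus terms of the form
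$$
\int\prod_{i=1}^nb(x+z_i)\,\mu(\mathrm dz_1,\dots,\mathrm dz_n),\qquad2\le n\le4,
$$
with finite measures $\mu$. Its kinetic energy density is a constant multiple of $b$ plus similar terms, in which at most two factors carry a gradient. As $b$ has no low frequencies, $|\int gb|\le C\|\nabla g\|_2\|b\|_2$. Therefore
\begin{equation}\label{eq:high}
\Big|\int\chi^2\mathfrak h_{\Delta_a}(u)\Big|\le C\big(\|b_a\|_{H^1}^2+\|\nabla u\|_2^2+\|\nabla\chi\|_2^2\big).
\end{equation}
We determine the $b_a$ from the linear equation $\mathfrak f_0\sum_a(1,p_a)b_a=5\kappa_3(p)y$. Then $\|b_a\|_\infty\le C\|y\|_\infty$ and $\|b_a\|_{H^1}\le C\|\nabla y\|_2$.

\textbf{Step 5. Conclusion.} The average
$$
\gamma=\frac15\Big(U\gamma_1U^*+\sum_{a=1}^4(\gamma_1+\Delta_a)\Big)=:\gamma_s+\frac15\sum_{a=1}^4\Delta_a
$$
is a density matrix with $m_\gamma=m(0)+y+\mathcal Q(y)$. The quantities $m_{\gamma_s}$ and $t_{\gamma_s}$ are symmetric local densities of $y$. By \eqref{eq:class} and Step 4, we have $\mathcal Q(0)=0$ and
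$$
\|\mathcal Q(y)-\mathcal Q(y')\|_s\le C\big(\|y\|_\infty+\|y'\|_\infty\big)\|y-y'\|_s,\qquad s=2,\infty .
$$
For small $u$, the contraction principle gives a $y$ with $m_\gamma=m(u)$ and $\|y\|_\infty\le C\|u\|_\infty$. The map $\mathcal Q$ commutes with translations. Comparing $y$ with its translates, we get $\|\nabla y\|_2\le C\|\nabla u\|_2$. The operator $\Gamma=\chi\gamma\chi$ has the required density and current.

For constant $y$, the state $\gamma_s$ is the Fermi ball with parameter $c=\mathcal L(0)^{-1}y$. Let $c(x)=\mathcal L(0)^{-1}y(x)$. By Lemma~\ref{lem:freeze}(i) and Step 4, $\|m(c)-m(u)\|_2\le C\|\nabla y\|_2$, so $\|c-u\|_2\le C\|\nabla u\|_2$. The Fermi ball with parameter $u(x)$ minimizes $\mathfrak h(u(x))$ among Fermi balls. Hence the ball with parameter $c(x)$ has $\mathfrak h(u(x))\le-P(u(x))+C|c(x)-u(x)|^2$. We freeze $y$ in $\int\chi^2\mathfrak h_{\gamma_s}(u)$ by Lemma~\ref{lem:freeze}(ii). With \eqref{eq:loc} and \eqref{eq:high}, this proves \eqref{eq:zero}.
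\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
The lower bound is Lemma~\ref{lem:main}(a). For the upper bound, we mix the state $\gamma$ of Lemma~\ref{lem:main}(b) with a small amount of an exact state from Lemma~\ref{lem:exact}.

Let $\eps$ be small, let $t=\sqrt\eps$, and assume $\delta\le\eps$. Define $u^\sharp$ by
$$
m(u^\sharp)=m(u)-\frac{1-t}t\,r,\qquad\text{so that}\qquad(1-t)m_\gamma+t\,m(u^\sharp)=m(u).
$$
Then $\|u^\sharp\|_\infty\le C\sqrt\eps\le\delta_*$. Moreover, $|u^\sharp-u|\le C|r|/t$ and $\|\nabla u^\sharp\|_2^2\le C_\eps\cE$. Let $\Gamma^\sharp$ be the admissible operator for the data $u^\sharp$ constructed in Lemma~\ref{lem:exact}, and let $\rho^\sharp,k^\sharp,v^\sharp$ belong to $u^\sharp$. With $\cH$ still defined by $u$,
\begin{align*}
\cH(\Gamma^\sharp)&=\Tr(p-v^\sharp)^2\Gamma^\sharp+\int\chi^2\rho^\sharp\big(|v^\sharp-v|^2-k^2\big)\\
&\le\int\chi^2\big(-P(u)+C|u^\sharp-u|^2\big)+C_*B^2|S|+C_\eps\cE .
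\end{align*}
Here we used that $\frac35\rho^\sharp(k^\sharp)^2-k^2\rho^\sharp$ takes its minimum $-P(u)$ at $\rho^\sharp=\rho$.

The operator $\Gamma=(1-t)\chi\gamma\chi+t\Gamma^\sharp$ is admissible for $u$, and
$$
\cH(\Gamma)\le\cM+C(\eps+t)B^2|S|+\frac Ct\int_S|r|^2+C_\eps\cE\le\cM+C\sqrt\eps\,B^2|S|+C_\eps\cE .
$$
The constant $C$ does not depend on $\eps$. Renaming $\eps$ completes the proof.\qed

\subsection{Further proofs}\label{sec:further}

\begin{proof}[Proof of Lemma~\ref{lem:Theta}]
By \eqref{eq:2d},
$$
P_0(\mu)-P_B(\mu)=\frac1{16\pi^2}\int_{\xi^2<\mu}\operatorname{dist}(\mu-\xi^2,2B\ZZ)^2\dd\xi .
$$
This is positive for $\mu>0$. The periodic function $\operatorname{dist}(\cdot,2B\ZZ)^2$ has the mean $B^2/3$. Hence $(P_0(\mu)-P_B(\mu))/B^2\to\sqrt\mu/24\pi^2$ as $B\to0$, locally uniformly in $\mu>0$.

The supremum defining $\tau(\rho_*,B)$ is attained at $\mu_B\in[1-B,1+B]$, and it is continuous in $B$. Testing with $\mu=1$ and with $\mu=\mu_B$ gives
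$$
P_0(1)-P_B(1)\le B^2\Theta(B)\le P_0(\mu_B)-P_B(\mu_B).
$$
So $\Theta>0$ and $\Theta(0)=1/24\pi^2$. Finally, $\tau(\rho_*,B)\le(1+B)\rho_*$ gives $\Theta(\infty)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:atom}]
Both $\int|\nabla\sqrt{\rho_Z}|^2$ and $\int\rho_Z^{4/3}$ are of order $Z^{5/3}$. The last two terms of \eqref{eq:lda} are $O(ZL^{-2}+B^2Z^{1/3}L^2)$, which is $O(BZ^{2/3})$ for $L^2=Z^{1/3}/B$. By \eqref{eq:ET}, \eqref{eq:Theta} and \eqref{eq:lda},
\begin{multline*}
\Big|\ol E(\rho_Z,\rho_Zv_Z)-Z^{7/3}c_{\rm TF}\int\rho^{5/3}-\frac{B^2}{Z^{1/3}}\int k|\nu|^2\,\Theta\Big(\frac{B|\nu|}{Z^{4/3}k^2}\Big)\Big|\\
\le\eps\frac{B^2}{Z^{1/3}}\int k|\nu|^2+C_{\eps,\rho,\nu}\big(Z^{5/3}+BZ^{2/3}\big).
\end{multline*}
The last term is $o(B^2Z^{-1/3})$ when $B/Z\to\infty$. When $B/Z^{4/3}\to0$, the integral containing $\Theta$ tends to $\Theta(0)\int k|\nu|^2$ by dominated convergence. Since $\eps$ is arbitrary, the corollary follows.
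\end{proof}

\end{document}
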